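\documentclass[12pt]{article}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\DeclareMathOperator*{\osc}{osc}

\title{\bf Notes on a two-point maximum principle for the generalized special Lagrangian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of Zhou's interior $C^{1,1}$ estimate for the special Lagrangian equation with a positive Lipschitz twist, at all critical and supercritical phases. The proof applies the second derivative test to a function of two points, and it differentiates the equation only once. The resulting bound is explicit.
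\end{abstract}

\section{Introduction}

The subject of this note is the generalized special Lagrangian equation
\begin{equation}\label{eq}
\sum_{i=1}^n\arctan\frac{\lambda_i}{f(x)}=\Theta ,
\end{equation}
where $n\ge3$, the numbers $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of $D^2u$, the twist $f$ is positive, and the phase $\Theta$ is constant. The case $f=1$ is the equation of Harvey--Lawson \cite{HL82}. Other special cases are $\sigma_2=f^2$ ($n=3$, $\Theta=\frac\pi2$) and $\sigma_3/\sigma_1=f^2$ ($n=3,4$, $\Theta=\pi$).

The phase is critical if $|\Theta|=\frac\pi2(n-2)$, and supercritical if $|\Theta|$ is larger. Yuan \cite{Yua06} showed that for these phases the level set of the operator bounds a convex set. For smaller phases there are singular solutions even when $f=1$; see Nadirashvili--Vl\u{a}du\c{t} \cite{NV10} and Wang--Yuan \cite{WY13}.

We prove two estimates. The first is the main theorem of Zhou \cite[Theorem 1.1]{Zho23}, with an explicit constant.

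\begin{theorem}\label{thm:hess}
Let $n\ge3$ and $|\Theta|\ge\frac\pi2(n-2)$. Let $u$ and $f>0$ be smooth functions satisfying \eqref{eq} in $B_4$. Choose $L\ge1$ so that $L^{-1}\le f\le L$ and $|Df|\le L$ in $B_3$. Then, for an absolute constant $C$,
\[
|D^2u(0)|\le \exp\Big[CnL^7\big(1+\osc_{B_3}u\big)^2\Big].
\]
In particular $|D^2u(0)|$ is bounded in terms of $n$, $\osc_{B_3}u$, $\|f^{-1}\|_{L^\infty(B_3)}$ and $\|f\|_{C^{0,1}(B_3)}$.
\end{theorem}

\begin{theorem}\label{thm:grad}
Let $n\ge3$ and $|\Theta|\ge\frac\pi2(n-2)$. Let $u$ and $f>0$ be smooth functions satisfying \eqref{eq} near $\overline B_1$. Then
\[
|Du(0)|\le 10\,\frac{\sup_{B_1}f}{\inf_{B_1}f}\,\osc_{B_1}u .
\]
\end{theorem}

Theorem \ref{thm:grad} involves no derivative of $f$. It implies the gradient estimate \cite[Theorem 1.2]{Zho23} by scaling; see Remark \ref{rem:scale}.

For $f=1$, Hessian estimates were obtained by integral methods in Warren--Yuan \cite{WY09,WY10}, Chen--Warren--Yuan \cite{CWY09} and Wang--Yuan \cite{WY14}. The bound in \cite{WY14} is exponential in the power $2n-2$ of $\sup|Du|$, or the power $2n-4$ at the critical phase. The argument below gives the power $2$ in every dimension. Zhou's proof extends the integral method to Lipschitz twists. It establishes Sobolev and mean value inequalities on the gradient graph in a weighted space, proves a Jacobi inequality for $\log(A+\Delta u)$ by a case analysis of quadratic forms, and ends with an induction over the divergence structures of the $\sigma_k$.

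None of these steps is needed here, and neither is a compactness argument or an auxiliary Dirichlet problem. With $r=|y-x|$ and $M\ge\sup|Du|$, we show that
\[
Z(x,y)=u(y)-u(x)-Du(x)\cdot(y-x)-\omega(r)-2Mr|y|^2
\]
is nonpositive for an explicit function $\omega$. The cutoff term depends on $x$ only through $r$. Therefore, at a positive maximum, $y-x$ is exactly an eigenvector of $D^2u(x)$, and the equations at $x$ and $y$ can be compared one angle at a time. The cutoff and the twist change each angle by $O(r)$. If $1/\omega''$ has slope $N$, the two angles in the direction $y-x$ differ by at least a fixed multiple of $Nr$. For large $N$ this contradicts the convexity of the level set.

Several earlier works are close to this one in subject or in method. Shankar \cite{Sha24} gave a pointwise proof for $f=1$ that combines a Jacobi inequality, doubling, and partial regularity. Qiu \cite{Qiu17} treated $\sigma_2=f^2$ in dimension three for $f\in C^{1,1}$, and Ding \cite{Din24} treated the untwisted equation with a Lipschitz phase by integral methods. Li--Wu \cite{LWu26} and Qiu--Yan \cite{QY26} used comparison solutions to prove Hessian estimates in all dimensions, for the $\sigma_2$ equation and for constant Hessian quotient equations respectively. Chen--Zhou--Zhu \cite{CZZ26} reached H\"older right hand sides for $\sigma_2$ by estimating second differences.

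The nearest method appears to be that of Hung--Liu--Trudinger \cite{HLT26}, who use a three-point maximum principle for the $\sigma_2$ and Monge--Amp\`ere equations. They also describe earlier work of theirs, known to us only from that description, which differentiates those equations once and applies a two-point maximum principle with a localization penalty. Doubling the variables with a concave modulus and a quadratic cutoff goes back to Ishii--Lions \cite{IL90}. Our proof of Theorem \ref{thm:grad} is an instance of their method, and Li--Wei \cite{LWe26} use almost the same test function for subcritical phases in dimension three. The idea of measuring a solution against its tangent plane at a second point, and then using concavity, comes from the non-collapsing estimates of Andrews--Langford--McCoy \cite{ALM13}. What this note adds is the particular function $Z$ and the comparison of angles.

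\begin{notation}
We write $B_R=B_R(0)$, $u_i=\partial_iu$, and $u_{\xi\xi}=\xi^TD^2u\,\xi$. The norm $|D^2u|$ is $\max_i|\lambda_i|$. Replacing $u$ by $-u$ if necessary, we assume throughout that
\[
\tfrac\pi2(n-2)\le\Theta<\tfrac\pi2 n ,
\]
the upper bound being forced by \eqref{eq}. For $q\in\mathbb R^n$ we put
\[
F(q)=\sum_{i=1}^n\arctan q_i,\qquad K=\{q: F(q)\ge\Theta\}.
\]
\end{notation}

\section{Preliminary inequalities on the level set}

The set $K$ is invariant under permutations of the coordinates. It is also convex \cite[Lemma 2.1]{Yua06}; a short proof is included in the appendix. We need two consequences.

\begin{lemma}\label{lem:sub}
Let $u$ solve \eqref{eq}. At every point and in every orthonormal coordinate system,
\begin{equation}\label{sub}
\sum_{i=1}^n\arctan\frac{u_{ii}}{f}\ge\Theta .
\end{equation}
In particular $u_{ii}+u_{jj}\ge0$ for $i\ne j$.
\end{lemma}

\begin{proof}
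We have $u_{ii}=\sum_jQ_{ij}^2\lambda_j$ for an orthogonal matrix $Q$. The matrix $(Q_{ij}^2)$ is doubly stochastic, so by Birkhoff's theorem it is a convex combination of permutation matrices. Since $\lambda/f\in K$, it follows that $(u_{11},\dots,u_{nn})/f\in K$. This is \eqref{sub}. Every term in \eqref{sub} is less than $\frac\pi2$, so any two of the terms have sum at least $\Theta-\frac\pi2(n-2)\ge0$.
\end{proof}

\begin{lemma}\label{lem:super}
Let $u$ solve \eqref{eq}, and let $D^2u(x)$ be diagonal. If $r\in\mathbb R$ and $f(x)+rf_1(x)>0$, then
\begin{equation}\label{super}
\sum_{i=1}^n\arctan\frac{u_{ii}(x)+r\,u_{ii1}(x)}{f(x)+rf_1(x)}\le\Theta .
\end{equation}
\end{lemma}

\begin{proof}
Consider the curve $p(t)$ with components $p_i(t)=(u_{ii}/f)(x+te_1)$. By \eqref{eq} and \eqref{sub}, $F(p(t))$ attains its minimum $\Theta$ at $t=0$. Hence $p'(0)$ is tangent to $\partial K$ at $p(0)$. The left side of \eqref{super} equals $F(q)$, where
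\[
q=p(0)+\frac{rf(x)}{f(x)+rf_1(x)}\,p'(0).
\]
Thus $q$ lies on a tangent hyperplane of the convex set $K$. Such a hyperplane does not meet the interior $\{F>\Theta\}$.
\end{proof}

\section{Two-point inequality for the Taylor remainder}

Given $L,M\ge1$, set
\[
N=10^5nL^3M,\qquad r_0=\frac1{2MN},\qquad \rho=\frac{r_0}2e^{-4MN},
\]
and define $\omega\ge0$ on $[0,r_0]$ by
\[
\omega(0)=\omega'(0)=0,\qquad \omega''(r)=\frac1{N(r+\rho)} .
\]
Then $\omega'(r)=N^{-1}\log(1+r/\rho)$, and
\begin{equation}\label{om1}
\omega''(0)=4Me^{4MN},\qquad
\omega(r_0)\ge\frac{r_0}2\,\omega'\Big(\frac{r_0}2\Big)\ge2Mr_0 .
\end{equation}
For $0<r\le r_0$ and $m=\omega''(r)$ we also have
\begin{equation}\label{om2}
m\ge M,\qquad Nrm\le1,\qquad \frac{\omega'(r)}r\ge m+\frac N2rm^2 .
\end{equation}
The first two inequalities follow from $r\le r+\rho\le 2r_0$. For the third, note that $\omega''$ is convex and $\omega'''(r)=-Nm^2$. Hence $\omega''(s)\ge m+Nm^2(r-s)$, and we average this over $0\le s\le r$.

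\begin{prop}\label{prop}
Let $u$ and $f$ be smooth functions satisfying \eqref{eq} in $B_2$, with
\[
L^{-1}\le f\le L,\qquad |Df|\le L,\qquad |Du|\le M .
\]
Then, whenever $|y|\le1$ and $r=|y-x|\le r_0$,
\[
Z(x,y):=u(y)-u(x)-Du(x)\cdot(y-x)-\omega(r)-2Mr|y|^2\le0 .
\]
\end{prop}

\begin{proof}
Suppose that the maximum of $Z$ over this compact set of pairs is positive, and let it be attained at $(x,y)$. Since
\[
Z\le 2Mr(1-|y|^2)-\omega(r),
\]
we see from \eqref{om1} that $|y|<1$ and $0<r<r_0$. So the maximum is interior and $Z$ is smooth near it. Put $m=\omega''(r)$.

\medskip
\noindent\textbf{Step 1. The derivative tests.}
The condition $D_xZ=0$ reads
\[
D^2u(x)(y-x)=\kappa\,(y-x),\qquad \kappa=\frac{\omega'(r)+2M|y|^2}{r},
\]
and $\kappa\ge m$ by \eqref{om2}. We may therefore rotate the coordinates so that $y-x=re_1$ and $D^2u(x)$ is diagonal, with $u_{11}(x)=\kappa$. (We do not claim that $\kappa$ is the largest eigenvalue.)

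The second derivative of $Z$ at $t=0$ is nonpositive along each of the following paths:
\begin{align}
&(x+te_1,\ y): && \kappa-r\,u_{111}(x)-m\le0,\label{v1}\\
&(x+te_i,\ y+te_i),\ \ i\ge2: && u_{ii}(y)-u_{ii}(x)-r\,u_{ii1}(x)-4Mr\le0,\label{v2}\\
&(x,\ y+te_1): && u_{11}(y)-m-8My_1-4Mr\le0.\label{v3}
\end{align}
By \eqref{v1} we have $u_{111}(x)\ge0$. By \eqref{v3},
\[
u_{11}(y)\le\mu:=m+8M|y|+4Mr .
\]

\medskip
\noindent\textbf{Step 2. The equation makes the angles of $\kappa$ and $\mu$ close.}
Let $\tilde f=f(x)+rf_1(x)$. Since $Lr\le\frac1{2L}$,
\[
\frac1{2L}\le\tilde f\le2L,\qquad |\tilde f-f(y)|\le2Lr .
\]
On the half-plane $s\ge\frac1{2L}$, the function $\arctan(t/s)$ is $2L$-Lipschitz in $t$ and $L$-Lipschitz in $s$. Lemma \ref{lem:super} at $x$, together with $u_{111}(x)\ge0$ and \eqref{v2}, gives
\[
\Theta\ge\arctan\frac{\kappa}{\tilde f}+\sum_{i\ge2}\arctan\frac{u_{ii}(y)}{\tilde f}-8nLMr .
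\]
Lemma \ref{lem:sub} at $y$, together with $u_{11}(y)\le\mu$, gives
\[
\Theta\le\arctan\frac{\mu}{\tilde f}+\sum_{i\ge2}\arctan\frac{u_{ii}(y)}{\tilde f}+2nL^2r .
\]
Subtracting, we obtain
\begin{equation}\label{upper}
\arctan\frac{\kappa}{\tilde f}-\arctan\frac{\mu}{\tilde f}\le10nL^2Mr .
\end{equation}

\medskip
\noindent\textbf{Step 3. The choice of $\omega$ keeps these angles apart.}
We use \eqref{om2} and complete a square. Since $M\le m\le m^2$ and $N\ge48$,
\[
\kappa-\mu\ge\frac N2rm^2+\frac{2M}r\big(|y|-2r\big)^2-12Mr\ge\frac N4rm^2=:d .
\]
Again by \eqref{om2}, we have $0<\mu\le13m$ and $d\le m$. For $t\in[\mu,\mu+d]$ it follows that
\[
\tilde f+t^2/\tilde f\le2L(1+196m^2)\le400Lm^2 .
\]
Therefore
\[
\arctan\frac{\kappa}{\tilde f}-\arctan\frac{\mu}{\tilde f}
\ge\int_\mu^{\mu+d}\frac{dt}{\tilde f+t^2/\tilde f}
\ge\frac{d}{400Lm^2}=\frac{Nr}{1600L}>10nL^2Mr .
\]
This contradicts \eqref{upper}.
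\end{proof}

\begin{remark}
The profile $\omega$ comes from an exact solution. For $n=3$ and $\Theta=\pi$, the $C^2$ function $\omega(|x_1|)+\frac12(x_2^2+x_3^2)$ satisfies \eqref{eq} with $f^{-2}=1+2N(|x_1|+\rho)$. This twist is Lipschitz uniformly in $\rho$.
\end{remark}

\section{A priori interior Hessian estimates}

\subsection{Proof of Theorem \ref{thm:hess}}

\begin{proof}
We apply Theorem \ref{thm:grad}, which is proved independently below, on the balls $B_1(z)$ with $z\in B_2$. This gives
\[
|Du|\le M:=1+10L^2\osc_{B_3}u\qquad\text{in }B_2 .
\]
Let $e$ be a unit vector. Proposition \ref{prop} with $y=0$ and $x=te$ yields, as $t\downarrow0$,
\[
\tfrac12t^2u_{ee}(0)+o(t^2)=u(0)-u(te)+t\,Du(te)\cdot e\le\omega(t)=\tfrac12t^2\omega''(0)+o(t^2).
\]
Hence $\lambda_1(0)\le\omega''(0)$. Lemma \ref{lem:sub} gives $\lambda_n\ge-\lambda_1$. By \eqref{om1},
\[
|D^2u(0)|\le4M\exp\big(4\cdot10^5\,nL^3M^2\big),
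\]
and inserting the value of $M$ proves the theorem.
\end{proof}

\subsection{A priori interior gradient estimates}

In the setting of Theorem \ref{thm:grad}, write $H=\osc_{B_1}u$ and $k=\sup_{B_1}f/\inf_{B_1}f\ge1$.

\begin{lemma}\label{lem:min}
We have $H>0$, and $\lambda_n\le2kH$ in $B_1$.
\end{lemma}

\begin{proof}
Let $\tau=\tan(\Theta/n)>0$. The average of all permutations of $\lambda/f$ belongs to $K$, which means that $\Delta u\ge n\tau f$. So $u-\frac12\tau(\inf_{B_1} f)|x|^2$ is subharmonic. Comparing its value at $0$ with its maximum on $\partial B_1$ gives $\tau\inf_{B_1} f\le2H$. On the other hand, \eqref{eq} implies $n\arctan(\lambda_n/f)\le\Theta$. Hence $\lambda_n\le\tau f\le2kH$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:grad}}

\begin{proof}
Let $\Lambda=10kH$. For $|y|\le\frac12$ and $r=|y-x|\le\frac12$, define
\[
W(x,y)=u(y)-u(x)-\Lambda(r-r^2)-4H|y|^2 .
\]
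It suffices to show that $W\le0$. Indeed, taking $y=0$ then gives $u(0)-u(x)\le\Lambda|x|$ for $|x|\le\frac12$, and so $|Du(0)|\le\Lambda$.

We have $W\le0$ when $r=0$, when $r=\frac12$, and when $|y|=\frac12$. Suppose that $W$ has a positive maximum at $(x,y)$. It is then an interior maximum with $x\ne y$, and we put $e=(y-x)/r$.

The second derivative test along $(x,\,y+te)$ gives $u_{ee}(y)\le8H-2\Lambda$. By the last assertion of Lemma \ref{lem:sub},
\[
u_{\xi\xi}(y)\ge(2\Lambda-8H)|\xi|^2\qquad\text{for all }\xi\perp e .
\]
Write an arbitrary unit vector as $v=\xi+se$ with $\xi\perp e$. Along the path $(x+tv,\,y+t\xi)$ the distance between the two points is $r-ts$. The second derivative test along this path gives
\[
u_{vv}(x)\ge u_{\xi\xi}(y)-8H|\xi|^2+2\Lambda s^2\ge2\Lambda-16H\ge4kH .
\]
Thus $\lambda_n(x)\ge4kH$, contrary to Lemma \ref{lem:min}.
\end{proof}

\begin{remark}\label{rem:scale}
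Let $R=(1+\|Df/f\|_{L^\infty(B_1)})^{-1}$, so that $\osc_{B_R}\log f\le2$. The function $R^{-2}u(Rx)$ solves \eqref{eq} with twist $f(Rx)$. Applying Theorem \ref{thm:grad} to it gives
\[
|Du(0)|\le 74\big(1+\|Df/f\|_{L^\infty(B_1)}\big)\osc_{B_1}u .
\]
This is \cite[Theorem 1.2]{Zho23}, with the first power of $\|Df/f\|_{L^\infty}$ in place of the second.
\end{remark}

\appendix
\section{The convexity lemma}

\begin{lemma}[Yuan \cite{Yua06}]
If $\frac\pi2(n-2)\le\Theta<\frac\pi2n$, then $K$ is convex.
\end{lemma}

\begin{proof}
Let $\alpha(t)=\frac\pi2-\arctan t\in(0,\pi)$ and $\vartheta=\frac\pi2n-\Theta\in(0,\pi]$. Define
\[
U_j=\Big\{q\in\mathbb R^j:\ \sum_{i=1}^j\alpha(q_i)<\vartheta\Big\}.
\]
Since $K$ is the closure of $U_n$, it is enough to show by induction that every $U_j$ is convex. The set $U_1$ is an interval.

We have $\alpha(s)+\alpha(t)<\pi$ exactly when $s+t>0$. In that case the addition formula for the cotangent gives
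\[
\alpha(s)+\alpha(t)=\alpha(g(s,t)),\qquad g(s,t)=\frac{st-1}{s+t}=s-\frac{1+s^2}{s+t}.
\]
The function $g$ is concave on $\{s+t>0\}$, because $(1+s^2)/w$ is convex in $(s,w)$ for $w>0$. As $\vartheta\le\pi$, for $j\ge2$ we have
\[
U_j=\big\{q:\ q_1+q_2>0,\ \ (g(q_1,q_2),q_3,\dots,q_j)\in U_{j-1}\big\}.
\]
The set $U_{j-1}$ is convex by induction, and a point stays in it when one of its coordinates is increased. Since $g$ is concave, $U_j$ is convex.
\end{proof}

\begin{thebibliography}{CWY09}

\bibitem[ALM13]{ALM13} B. Andrews, M. Langford, J. McCoy, Non-collapsing in fully non-linear curvature flows, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013), 23--32.

\bibitem[CWY09]{CWY09} J. Chen, M. Warren, Y. Yuan, A priori estimate for convex solutions to special Lagrangian equations and its application, \emph{Comm. Pure Appl. Math.} 62 (2009), 583--595.

\bibitem[CZZ26]{CZZ26} R. Chen, X. Zhou, R. Zhu, Interior $C^{2,\alpha}$ regularity for the quadratic Hessian equation, arXiv:2608.29484.

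\bibitem[Din24]{Din24} Q. Ding, Hessian estimates for Lagrangian mean curvature equation with Lipschitz critical and supercritical phases, arXiv:2411.07511.

\bibitem[HL82]{HL82} R. Harvey, H. B. Lawson, Calibrated geometries, \emph{Acta Math.} 148 (1982), 47--157.

\bibitem[HLT26]{HLT26} J.-Y. Hung, J. Liu, N. Trudinger, A new approach to interior estimates for fully nonlinear elliptic equations, arXiv:2610.15457.

\bibitem[IL90]{IL90} H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990), 26--78.

\bibitem[LWe26]{LWe26} C. Li, W. Wei, Sharp small-height estimates for subcritical special Lagrangian equations in dimension three, arXiv:2610.01986.

\bibitem[LWu26]{LWu26} Z. Li, K. Wu, Interior Hessian estimates for the quadratic Hessian equation, arXiv:2608.23233.

\bibitem[NV10]{NV10} N. Nadirashvili, S. Vl\u{a}du\c{t}, Singular solution to special Lagrangian equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 1179--1188.

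\bibitem[Qiu17]{Qiu17} G. Qiu, Interior Hessian estimates for sigma-2 equations in dimension three, arXiv preprint, 2017.

\bibitem[QY26]{QY26} G. Qiu, J. Yan, Interior estimates for Hessian quotient equations, arXiv:2609.24549.

\bibitem[Sha24]{Sha24} R. Shankar, Hessian estimates for special Lagrangian equation by doubling, arXiv:2401.01034.

\bibitem[WY13]{WY13} D. Wang, Y. Yuan, Singular solutions to special Lagrangian equations with subcritical phases and minimal surface systems, \emph{Amer. J. Math.} 135 (2013), 1157--1177.

\bibitem[WY14]{WY14} D. Wang, Y. Yuan, Hessian estimates for special Lagrangian equations with critical and supercritical phases in general dimensions, \emph{Amer. J. Math.} 136 (2014), 481--499.

\bibitem[WY09]{WY09} M. Warren, Y. Yuan, Hessian estimates for the sigma-2 equation in dimension three, \emph{Comm. Pure Appl. Math.} 62 (2009), 305--321.

\bibitem[WY10]{WY10} M. Warren, Y. Yuan, Hessian and gradient estimates for three dimensional special Lagrangian equations with large phase, \emph{Amer. J. Math.} 132 (2010), 751--770.

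\bibitem[Yua06]{Yua06} Y. Yuan, Global solutions to special Lagrangian equations, \emph{Proc. Amer. Math. Soc.} 134 (2006), 1355--1358.

\bibitem[Zho23]{Zho23} X. Zhou, Notes on generalized special Lagrangian equation, arXiv:2311.14260.

\end{thebibliography}

\end{document}
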